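\documentclass{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{mathrsfs}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{fact}{Fact}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}{Question}

\newcommand{\pp}{\mathcal{P}}
\newcommand{\up}{\upharpoonright}
\newcommand{\ra}{\rightarrow}
\newcommand{\mc}{\mathcal}
\newcommand{\ms}{\mathscr}
\newcommand{\msa}{\mathscr{A}}
\newcommand{\msb}{\mathscr{B}}
\newcommand{\mcf}{\mathcal{F}}
\newcommand{\br}{\bar{\rho}}

\begin{document}

\title{Every coherent Suslin tree forces the failure of $\mathscr{K}_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove in ZFC that forcing with a coherent Suslin tree adds two ccc posets whose product is not ccc. So $\mathscr{K}_2$ fails in every such extension, and in particular under PFA$(S)[S]$. We also show that $\diamondsuit^+$ implies the existence of a thin Kurepa family, and that in every ccc extension of a model with such a family, each coherent Suslin tree forces $\mathrm{Pr}_0(\omega_1,\omega_1,\omega)$.
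\end{abstract}

\maketitle

\section{Introduction}

Under MA$_{\omega_1}$, the countable chain condition agrees with many of its strengthenings. It is natural to ask which of these coincidences give MA$_{\omega_1}$ back. Todorcevic and Velickovic \cite{TV} showed that MA$_{\omega_1}$ holds if every ccc poset has precaliber $\omega_1$, and Peng \cite{Peng3} showed that property K$_3$ suffices. This paper is about the corresponding statements for pairs.

A poset has \emph{property} K if each of its uncountable subsets contains uncountably many pairwise compatible conditions. A coloring of $[\omega_1]^2$ with two colors is a \emph{ccc partition} if its finite $0$-homogeneous sets form a ccc poset under reverse inclusion. We consider two consequences of MA$_{\omega_1}$.
\begin{itemize}
\item $\ms{K}_2$: all ccc posets have property K.
\item $\mc{K}_2$: all ccc partitions have uncountable $0$-homogeneous sets.
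\end{itemize}
$\ms{K}_2$ implies $\mc{K}_2$, and it also implies that the product of two ccc posets is ccc.

The classical counterexamples come from strong colorings (see \cite{Galvin}). Write $a<b$ for $\max(a)<\min(b)$, and $a(i)$ for the $i$th element of a finite set of ordinals $a$.
\begin{itemize}
\item $\mathrm{Pr}_0(\omega_1,\kappa,\omega)$ says that some $c:[\omega_1]^2\ra\kappa$ has the following property. For every $0<n<\omega$, every uncountable pairwise disjoint $\msa\subseteq[\omega_1]^n$ and every $\pi:n\times n\ra\kappa$, there are $a<b$ in $\msa$ with $c(a(i),b(j))=\pi(i,j)$ for all $i,j<n$.
\item $\mathrm{Pr}_1(\omega_1,\kappa,\omega)$ is the same statement restricted to constant $\pi$.
\end{itemize}
$\mathrm{Pr}_1(\omega_1,2,\omega)$ refutes both $\mc{K}_2$ and the productivity of ccc. It follows from $\mathfrak{b}=\omega_1$ \cite{Todorcevic89}, and its restriction to any fixed $n$ is a theorem of ZFC \cite{PW18}.

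Larson and Todorcevic \cite{LT01,LT02} proposed a way to separate $\mc{K}_2$ from MA$_{\omega_1}$. Fix a coherent Suslin tree $S$. Let MA$_{\omega_1}(S)$ and PFA$(S)$ be the restrictions of MA$_{\omega_1}$ and PFA to posets that keep $S$ Suslin. A model of MA$_{\omega_1}(S)[S]$, or of PFA$(S)[S]$, is obtained by forcing with $S$ over a model of the corresponding axiom. Such models satisfy $\mathfrak{t}=\omega_1$ together with many consequences of MA$_{\omega_1}$, and Larson and Todorcevic asked whether $\mc{K}_2$ is among them.

Peng and Wu \cite{PW24} built one model of MA$_{\omega_1}(S)[S]$ in which $\mathrm{Pr}_1(\omega_1,2,\omega)$ holds, and another in which $\mathrm{Pr}_0(\omega_1,\omega_1,\omega)$ holds. Peng \cite{Peng} then introduced thin Kurepa families (Definition \ref{defn tkf} below) and obtained one by forcing over a model of $\diamondsuit^+$. He proved that in every ccc extension of a model with such a family, every complete coherent Suslin tree forces $\mathrm{Pr}_1(\omega_1,2,\omega)$. These arguments need a prepared ground model, and the preparation can be destroyed by proper forcing that preserves $S$. Both papers ask whether PFA$(S)[S]$ implies $\ms{K}_2$, and \cite{PW24} asks the same for $\mc{K}_2$.

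We show that no preparation is needed to refute these statements. For $c:[\omega_1]^2\ra\omega$ and $Y\subseteq\omega$, let $\pp^c_Y$ be the set of finite $F\subseteq\omega_1$ all of whose pairs have their color in $Y$, ordered by reverse inclusion.

\begin{thm}\label{thm main}
Every coherent Suslin tree forces that there is a coloring $c:[\omega_1]^2\ra\omega$ such that for all $0<k<\omega$ and $Y_0,\dots,Y_{k-1}\subseteq\omega$,
\[\prod_{l<k}\pp^c_{Y_l}\text{ is ccc}\quad\text{iff}\quad\bigcap_{l<k}Y_l\neq\emptyset.\]
\end{thm}

\begin{cor}\label{cor main}
Every coherent Suslin tree forces that ccc is not productive and that $\mc{K}_2$ and $\ms{K}_2$ fail. It also forces that for each $n\geq1$ there is a poset $\pp$ such that $\pp^n$ is ccc and $\pp^{n+1}$ is not. In particular, all of this holds under $\mathrm{MA}_{\omega_1}(S)[S]$ and under $\mathrm{PFA}(S)[S]$.
\end{cor}

So a coherent Suslin tree cannot separate $\mc{K}_2$ from MA$_{\omega_1}$, whatever the ground model is. The proof shows that in the extension no uniform ultrafilter on $\omega_1$ is definable from ground model parameters. This is an adaptation of Feferman's argument for Cohen reals \cite{Feferman}. The idea of changing a color by flipping a coordinate of the branch is already used in \cite{PW24} and \cite{Peng}. We apply our version to the filter $\mc{U}(T)$ of a coherent Aronszajn tree $T$. This filter, and the fact that productivity of ccc makes it an ultrafilter, are due to Todorcevic \cite{Lipschitz} (see \cite{BMS,KM,MT} for recent work).

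Our second result answers \cite[Question 2]{Peng}.

\begin{thm}\label{thm diamond}
$\diamondsuit^+$ implies that there is a thin Kurepa family, and in fact a cofinal one.
\end{thm}

The method of Theorem \ref{thm main} also strengthens \cite[Corollary 19]{Peng} from two colors and constant patterns to $\omega_1$ colors and arbitrary patterns.

\begin{thm}\label{thm pr0}
Assume $\diamondsuit^+$, or just that there is a thin Kurepa family. Then in every ccc extension, every coherent Suslin tree forces $\mathrm{Pr}_0(\omega_1,\omega_1,\omega)$.
\end{thm}

Theorem \ref{thm main} settles one half of \cite[Question 1]{Peng}. The other half asks whether PFA$(S)[S]$ refutes $\mathrm{Pr}_1(\omega_1,2,\omega)$, and we have not been able to decide it. We only show that PFA$(S)[S]$ excludes a class of witnesses which includes all coherent ones (Proposition \ref{prop pid}).

Section 2 fixes notation. In Section 3, we read off a coloring of $\omega_1$ from the generic branch, and in Section 4 we use it to prove Theorem \ref{thm main}. Theorems \ref{thm diamond} and \ref{thm pr0} are proved in Sections 5 and 6.

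\section{Preliminaries}

For functions $x,y$ with a common domain, $x=^*y$ means that they differ in only finitely many places. We write $c(\alpha,\beta)$ for $c(\{\alpha,\beta\})$. Families of finite sets are assumed to consist of nonempty sets. Such a family is \emph{non-overlapping} if any two distinct members $a,b$ satisfy $a<b$ or $b<a$.

A \emph{coherent Suslin tree} is a downward closed $S\subseteq\omega^{<\omega_1}$ which is a Suslin tree under extension and in which $s=^*t$ for all $s,t$ on the same level. We do not require $S$ to be binary or closed under finite modifications. As usual, we assume that each node has uncountably many extensions. The height $ht(s)$ of a node is its domain, and $S_\alpha$ is the $\alpha$th level. A \emph{branch} of $S$ is a function $g:\omega_1\ra\omega$ whose proper initial segments all lie in $S$.

We use two standard properties of a Suslin tree $S$. Every uncountable subset of $S$ is dense above some node. Every branch of $S$ in an extension of $V$ that preserves $\omega_1$ is generic over $V$, because maximal antichains of $S$ are countable.

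We also need Todorcevic's function $\br$.

\begin{fact}[{\cite[Section 3.2]{Walks}}]\label{fact rho}
There is a function $\br:[\omega_1]^2\ra\omega$ such that for all $\alpha<\beta<\gamma$,
\begin{enumerate}[(i)]
\item $\br(\alpha,\gamma)\neq\br(\beta,\gamma)$;
\item $\br(\alpha,\gamma)\leq\max\{\br(\alpha,\beta),\br(\beta,\gamma)\}$;
\item $\br(\alpha,\beta)\leq\max\{\br(\alpha,\gamma),\br(\beta,\gamma)\}$.
\end{enumerate}
\end{fact}

Fix $\br$ in the ground model and define $e_\beta:\beta\ra\omega$ by $e_\beta(\alpha)=\br(\alpha,\beta)$. Each $e_\beta$ is injective by (i). If $\xi<\alpha<\beta$ and $e_\alpha(\xi)>\br(\alpha,\beta)$, then $e_\alpha(\xi)=e_\beta(\xi)$ by (ii) and (iii). Hence $e_\alpha=^*e_\beta\up\alpha$. All of these properties persist in extensions that preserve $\omega_1$.

\section{A coloring from the generic branch}

In this section $S$ is a coherent Suslin tree. Suppose $u\in S$ and $t$ is a node or branch whose domain contains $ht(u)$ as a subset. Then $u*t$ denotes the result of replacing $t\up ht(u)$ by $u$ in $t$. The first lemma is a local form of the homogeneity of coherent Suslin trees (compare \cite[Lemma 1]{Peng}).

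\begin{lem}\label{lem exchange}
For every $r\in S$ and $\zeta<\omega_1$, there are distinct extensions $u,v\in S$ of $r$ such that
\begin{enumerate}[(i)]
\item $ht(u)=ht(v)>\zeta$ and $u\up\zeta=v\up\zeta$;
\item $v*t\in S$ for every $t\in S$ extending $u$.
\end{enumerate}
\end{lem}
\begin{proof}
We may assume $ht(r)\geq\zeta$. Choose distinct extensions $u',v'$ of $r$ on some level $\gamma$. For each limit $\alpha>\gamma$, choose $u_\alpha\supseteq u'$ and $v_\alpha\supseteq v'$ in $S_\alpha$. By coherence and the pressing down lemma, there are $\eta\geq\gamma$, nodes $u'',v''\in S_\eta$ and an uncountable $\Gamma$ such that
\[u''\subseteq u_\alpha\text{ and }v_\alpha=v''*u_\alpha\text{ for all }\alpha\in\Gamma.\]
Choose $u\in S$ of height at least $\eta$ such that $\{u_\alpha:\alpha\in\Gamma\}$ is dense above $u$. Then $u\supseteq u''$. Let $v=v''*u$.

If $t\in S$ extends $u$, then $t\subseteq u_\alpha$ for some $\alpha\in\Gamma$. So $v*t\subseteq v_\alpha$ and $v*t\in S$. This gives (ii), and also $v\in S$. Since $u\supseteq u'$ and $v\supseteq v'$, the nodes $u$ and $v$ are distinct and satisfy (i).
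\end{proof}

Enumerate $S$ as $\{r_\gamma:\gamma<\omega_1\}$. By recursion, apply Lemma \ref{lem exchange} to $r_\gamma$ and $\sup_{\gamma'<\gamma}ht(u_{\gamma'})$ to obtain $u_\gamma$ and $v_\gamma$. Let $\eta_\gamma$ be the first place where $u_\gamma$ and $v_\gamma$ differ. Then
\begin{equation}\label{eq blocks}
ht(u_{\gamma'})\leq\eta_\gamma<ht(u_\gamma)\text{ whenever }\gamma'<\gamma.
\end{equation}

Define $w:\omega_1\times\omega\ra2$ by letting $w(\eta,m)=1$ iff $(\eta,m)=(\eta_\gamma,v_\gamma(\eta_\gamma))$ for some $\gamma$. Fix a node $s_\xi\in S_\xi$ for each $\xi<\omega_1$. For $t\in S_\xi$, let
\[p(t)=\sum_{\eta<\xi}\big(w(\eta,t(\eta))-w(\eta,s_\xi(\eta))\big).\]
Only finitely many terms are nonzero, so $p(t)\in\mathbb{Z}$. By \eqref{eq blocks}, $u_\gamma$ and $v_\gamma$ do not differ at any $\eta_{\gamma'}$ with $\gamma'\neq\gamma$. Therefore
\begin{equation}\label{eq shift}
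p(v_\gamma*t)=p(t)+1\text{ for every }t\in S\text{ extending }u_\gamma.
\end{equation}

\begin{defn}\label{defn f}
For an integer $z\neq0$, let $\nu(z)$ be the largest $n$ such that $2^n$ divides $z$, and let $\nu(0)=0$. For a branch $g$ of $S$, define $f_g:\omega_1\ra\omega$ by
\[f_g(\xi)=\nu(p(g\up\xi)).\]
\end{defn}

Call $\mc{V}\subseteq P(\omega_1)$ \emph{uniformly centered} if the intersection of any finitely many members of $\mc{V}$ is uncountable.

\begin{lem}\label{lem definable}
Suppose $g$ is a generic branch of $S$. Suppose $\mc{V}\in V[g]$ is uniformly centered and is definable in $V[g]$ from a parameter in $V$. Then $f_g[X]=\omega$ for every $X\in\mc{V}$.
\end{lem}
\begin{proof}
Let $\mc{V}=\{X:V[g]\models\varphi(X,z)\}$, where $z\in V$. Suppose that $n\notin f_g[X]$ for some $X\in\mc{V}$. Choose $r\subseteq g$ in $S$ such that
\begin{equation}\label{eq force}
r\Vdash\exists X\ (\varphi(X,\check z)\wedge n\notin f_{\dot g}[X]).
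\end{equation}

Each node of $S$ has uncountably many extensions, so $\{u_\gamma:\gamma\geq\gamma^*\}$ is dense for every $\gamma^*<\omega_1$. Hence $g$ extends uncountably many $u_\gamma$. Let $k=2^{n+1}$ and choose $\gamma_1>\gamma_2>\dots>\gamma_k$ such that $\eta_{\gamma_k}\geq ht(r)$ and $u_{\gamma_j}\subseteq g$ for all $j$. Define
\[g_0=g\quad\text{and}\quad g_j=v_{\gamma_j}*g_{j-1}\text{ for }1\leq j\leq k.\]
By induction on $j$ and \eqref{eq blocks}, $g_{j-1}$ extends $u_{\gamma_j}$ and $g_j$ agrees with $g$ below $\eta_{\gamma_j}$. So each $g_j$ is a branch of $S$ by Lemma \ref{lem exchange} (ii), and it extends $r$. By \eqref{eq shift},
\begin{equation}\label{eq consecutive}
p(g_j\up\xi)=p(g\up\xi)+j\text{ for all }j\leq k\text{ and }\xi\geq ht(u_{\gamma_1}).
\end{equation}

Each $g_j$ is generic over $V$. Since $g_j=^*g$, we have $V[g_j]=V[g]$. In particular, $\varphi(\cdot,z)$ defines the same family $\mc{V}$ in $V[g_j]$. So \eqref{eq force} gives $X_j\in\mc{V}$ with $n\notin f_{g_j}[X_j]$.

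Choose $\xi\geq ht(u_{\gamma_1})$ in $\bigcap_{j\leq k}X_j$. By \eqref{eq consecutive}, there is $j\leq k$ with $p(g_j\up\xi)\equiv2^n\pmod{2^{n+1}}$. Then $f_{g_j}(\xi)=n$, contrary to the choice of $X_j$.
\end{proof}

\section{\texorpdfstring{The failure of $\ms{K}_2$}{The failure of K2}}

For $\alpha<\beta<\omega_1$, let
\[\Delta(\alpha,\beta)=\Delta(\beta,\alpha)=\min\big(\{\xi<\alpha:e_\alpha(\xi)\neq e_\beta(\xi)\}\cup\{\alpha\}\big).\]
For $X\subseteq\omega_1$, let $\Delta(X)=\{\Delta(\alpha,\beta):\alpha\neq\beta\text{ in }X\}$. The next two lemmas are due to Todorcevic \cite{Lipschitz}. We include proofs of the forms that we need.

\begin{lem}\label{lem delta}
Suppose $0<n<\omega$, $\msa\subseteq[\omega_1]^n$ is uncountable and pairwise disjoint, and $\zeta<\omega_1$. Then there is an uncountable $\msb\subseteq\msa$ with the following property. If $a\neq b$ are in $\msb$ and $\xi=\Delta(a(0),b(0))$, then
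\begin{enumerate}[(i)]
\item $\xi\geq\zeta$, and $\Delta(a(i),b(i))=\xi$ for all $i<n$;
\item $\Delta(a(i),b(j))\in\{\xi,\Delta(a(i),a(j))\}$ for all distinct $i,j<n$.
\end{enumerate}
\end{lem}
\begin{proof}
For each limit $\delta>\zeta$, choose $a_\delta\in\msa$ with $\min(a_\delta)\geq\delta$ and let $y_\delta=e_{a_\delta(0)}\up\delta$. Each $e_{a_\delta(i)}$ agrees with $y_\delta$ on a final segment of $\delta$. Also, for a fixed $\eta$ there are only countably many functions $e_\alpha\up\eta$. So the pressing down lemma gives $\eta\geq\zeta$, functions $t_0,\dots,t_{n-1}$ and an uncountable set $\Gamma$ of limit ordinals above $\eta$ such that for all $\delta\in\Gamma$ and $i<n$,
\[e_{a_\delta(i)}\up\eta=t_i\quad\text{and}\quad e_{a_\delta(i)}\up[\eta,\delta)=y_\delta\up[\eta,\delta).\]
By thinning out $\Gamma$, we may assume that $\max(a_\delta)<\delta'$ for $\delta<\delta'$ in $\Gamma$, and that
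\[\mu_\delta=\sup(\{\eta\}\cup(\Gamma\cap\delta))<\delta\text{ for all }\delta\in\Gamma.\]
Choose an uncountable $\Gamma'\subseteq\Gamma$ on which $y_\delta(\mu_\delta)$ is constant, and let $\msb=\{a_\delta:\delta\in\Gamma'\}$.

Fix $\delta<\delta'$ in $\Gamma'$. Then $\eta\leq\mu_\delta<\delta\leq\mu_{\delta'}$. Since $y_{\delta'}$ is injective,
\[y_{\delta'}(\mu_\delta)\neq y_{\delta'}(\mu_{\delta'})=y_\delta(\mu_\delta).\]
So there is a least $\xi\in[\eta,\delta)$ with $y_\delta(\xi)\neq y_{\delta'}(\xi)$.

If $t_i=t_j$, and in particular if $i=j$, then $\Delta(a_\delta(i),a_{\delta'}(j))=\xi$. If $t_i\neq t_j$, then $\Delta(a(i),b(j))$ is the first place where $t_i$ and $t_j$ differ, for all $a,b\in\msb$, whether equal or not. This proves (i) and (ii).
\end{proof}

\begin{lem}\label{lem centered}
$\mc{D}=\{\Delta(X):X\subseteq\omega_1\text{ is uncountable}\}$ is uniformly centered.
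\end{lem}
\begin{proof}
Fix uncountable sets $X_0,\dots,X_{n-1}$ and $\zeta<\omega_1$. Choose an uncountable pairwise disjoint $\msa\subseteq[\omega_1]^n$ such that $a(i)\in X_i$ for all $a\in\msa$ and $i<n$. By Lemma \ref{lem delta} (i), $\bigcap_{i<n}\Delta(X_i)$ has an element $\xi\geq\zeta$.
\end{proof}

The filter generated by $\mc{D}$ is Todorcevic's $\mc{U}(T)$ for the tree $T$ of restrictions of the functions $e_\alpha$. The following proof shows in particular that it is not an ultrafilter after forcing with a coherent Suslin tree.

\begin{proof}[Proof of Theorem \ref{thm main}]
Let $g$ be a generic branch of a coherent Suslin tree $S$, and work in $V[g]$. Define
\[c(\alpha,\beta)=f_g(\Delta(\alpha,\beta)).\]
Lemmas \ref{lem delta} and \ref{lem centered} hold in $V[g]$. The family $\mc{D}$, as computed in $V[g]$, is definable there from the function $\Delta\in V$. So by Lemma \ref{lem definable},
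\begin{equation}\label{eq onto}
c\text{ maps }[X]^2\text{ onto }\omega\text{ for every uncountable }X\subseteq\omega_1.
\end{equation}

Fix $Y_0,\dots,Y_{k-1}\subseteq\omega$. If $\bigcap_{l<k}Y_l=\emptyset$, then the conditions $(\{\alpha\},\dots,\{\alpha\})$, for $\alpha<\omega_1$, form an uncountable antichain in $\prod_{l<k}\pp^c_{Y_l}$.

Now suppose $m\in\bigcap_{l<k}Y_l$. Let $q^\alpha=(q^\alpha_l:l<k)$, for $\alpha<\omega_1$, be distinct conditions in the product. After passing to an uncountable subfamily, we may assume the following.
\begin{itemize}
\item The sets $\bigcup_{l<k}q^\alpha_l$ form a $\Delta$-system with root $R$, and the sets $a^\alpha=\bigcup_{l<k}q^\alpha_l\setminus R$ all have the same size $n>0$.
\item For each $l<k$, neither $q^\alpha_l\cap R$ nor $I_l=\{i<n:a^\alpha(i)\in q^\alpha_l\}$ depends on $\alpha$.
\item The family of all $a^\alpha$ satisfies the conclusion of Lemma \ref{lem delta}.
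\end{itemize}
By \eqref{eq onto}, there are $\alpha\neq\beta$ with $c(a^\alpha(0),a^\beta(0))=m$.

Fix $l<k$, and consider a pair from $q^\alpha_l\cup q^\beta_l$ that is contained in neither $q^\alpha_l$ nor $q^\beta_l$. It has the form $\{a^\alpha(i),a^\beta(j)\}$ with $i,j\in I_l$. By Lemma \ref{lem delta}, either its color is $m$, or $i\neq j$ and its color is $c(a^\alpha(i),a^\alpha(j))$. In the second case the color is that of a pair from $q^\alpha_l$. So in both cases the color lies in $Y_l$. Thus $q^\alpha_l\cup q^\beta_l\in\pp^c_{Y_l}$ for every $l<k$, and $q^\alpha$ is compatible with $q^\beta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor main}]
Let $c$ be as in Theorem \ref{thm main}. The posets $\pp^c_{\{0\}}$ and $\pp^c_{\{1\}}$ are ccc and their product is not. Since $\pp^c_{\{0\}}$ is ccc, $\min\{c,1\}$ is a ccc partition. It has no uncountable $0$-homogeneous set, because the singletons from such a set would form an antichain in $\pp^c_{\{1\}}$. So $\mc{K}_2$ and $\ms{K}_2$ fail.

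Given $n\geq1$, let $Y_l=\{0,\dots,n\}\setminus\{l\}$ for $l\leq n$. Let $\pp$ be the disjoint sum of the posets $\pp^c_{Y_l}$. Any $n$ of the sets $Y_l$ have a common element, so $\pp^n$ is a finite disjoint sum of ccc posets. On the other hand, $\prod_{l\leq n}\pp^c_{Y_l}$ is a summand of $\pp^{n+1}$ and is not ccc.
\end{proof}

\section{\texorpdfstring{Thin Kurepa families from $\diamondsuit^+$}{Thin Kurepa families from diamond plus}}

Suppose $\mcf'$ is a collection of subfamilies of $[\omega_1]^{<\omega}$. Join two distinct ordinals by an edge if they belong to a common member of $\bigcup\mcf'$. We call the connected components of this graph the \emph{$\mcf'$-components}. The closure of a set in the sense of \cite{Peng} is the union of the components that meet it. So Peng's definition can be stated as follows.

\begin{defn}[\cite{Peng}]\label{defn tkf}
A collection $\mcf$ of non-overlapping subfamilies of $[\omega_1]^{<\omega}$ is a \emph{thin Kurepa family} if it has the following properties.
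\begin{enumerate}[{\rm (K1)}]
\item $\mcf\up\alpha=\{\msa\cap[\alpha]^{<\omega}:\msa\in\mcf\}$ is countable for each $\alpha<\omega_1$.
\item Each uncountable pairwise disjoint subfamily of $[\omega_1]^{<\omega}$ has uncountable intersection with some member of $\mcf$.
\item For each finite $\mcf'\subseteq\mcf$, all $\mcf'$-components are finite.
\end{enumerate}
It is \emph{cofinal} if each family as in {\rm (K2)} contains an uncountable member of $\mcf$.
\end{defn}

In \cite{Peng}, condition (K3) is arranged by adding $\omega_1$ Cohen reals. We show that $\br$ does the same job. Say that $a\in[\omega_1]^{<\omega}$ has \emph{width at most $n$} if $\br(\alpha,\beta)\leq n$ for all $\alpha<\beta$ in $a$.

\begin{lem}\label{lem width}
Suppose $n<\omega$ and $\mcf'$ is a finite collection of pairwise disjoint families whose members all have width at most $n$. Then all $\mcf'$-components are finite.
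\end{lem}
\begin{proof}
Write $\alpha\prec\beta$ if $\alpha<\beta$ and $\br(\alpha,\beta)\leq n$. By Fact \ref{fact rho} (ii), the relation $\prec$ is transitive. By (iii), the predecessors of each ordinal are linearly ordered, and by (i) there are at most $n+1$ of them. So $(\omega_1,\prec)$ is a forest with finitely many levels. The endpoints of each edge of our graph are $\prec$-comparable.

Each ordinal lies in at most $|\mcf'|$ members of $\bigcup\mcf'$, so the graph is locally finite. Suppose some component is infinite. By K\"onig's lemma, there is a path $\alpha_0,\alpha_1,\dots$ of pairwise distinct vertices. Let $l$ be the least level of the forest that contains infinitely many $\alpha_i$. After deleting an initial segment of the path, we may assume that all $\alpha_i$ are on level $l$ or above.

Let $\beta_i\preceq\alpha_i$ be on level $l$. Since $\alpha_i$ and $\alpha_{i+1}$ are comparable, $\beta_i=\beta_{i+1}$. So every $\alpha_i$ on level $l$ equals $\beta_0$. This contradicts the choice of $l$.
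\end{proof}

\begin{cor}\label{cor redundant}
If some collection $\mcf$ of non-overlapping families satisfies {\rm (K1)} and {\rm (K2)}, then there is a thin Kurepa family.
\end{cor}
\begin{proof}
Replace each $\msa\in\mcf$ by the families $\{a\in\msa:a\text{ has width at most }n\}$, for $n<\omega$. This preserves (K1) and (K2), and (K3) follows from Lemma \ref{lem width}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm diamond}]
By \cite[Theorem II.7.10]{Kunen}, $\diamondsuit^+$ gives a family $\mc{E}\subseteq P(\omega_1)$ with two properties: $\{A\cap\alpha:A\in\mc{E}\}$ is countable for each $\alpha<\omega_1$, and each uncountable subset of $\omega_1$ contains an uncountable member of $\mc{E}$. Fix a bijection $\sigma$ from $\omega_1$ onto the nonempty finite subsets of $\omega_1$. Let
\[\mcf=\{\sigma[A]:A\in\mc{E}\text{ and }\sigma[A]\text{ is non-overlapping and has bounded width}\}.\]

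For each $\alpha<\omega_1$, there is $\alpha'<\omega_1$ such that $\sigma[\alpha']$ contains all nonempty finite subsets of $\alpha$. This gives (K1). Lemma \ref{lem width} gives (K3). Finally, each uncountable pairwise disjoint family has an uncountable non-overlapping subfamily $\msb$ of bounded width. If $A\in\mc{E}$ is an uncountable subset of $\sigma^{-1}[\msb]$, then $\sigma[A]\in\mcf$. So $\mcf$ satisfies (K2) and is cofinal.
\end{proof}

\section{A strong coloring in the Suslin extension}

We first recall why ccc forcing does no harm.

\begin{fact}[{\cite[Lemma 4]{Peng}}]\label{fact ccc}
A thin Kurepa family remains one in every ccc extension.
\end{fact}
\begin{proof}
Only (K2) needs an argument. Suppose $q$ forces that $\dot{\msa}$ is an uncountable pairwise disjoint family. Recursively choose $q_\alpha\leq q$ and pairwise disjoint sets $a_\alpha$, for $\alpha<\omega_1$, with $q_\alpha\Vdash a_\alpha\in\dot{\msa}$. Some member $\msb$ of the thin Kurepa family contains uncountably many $a_\alpha$. By ccc, an extension of $q$ forces that uncountably many of the corresponding $q_\alpha$ are in the generic filter. It then forces that $\dot{\msa}\cap\msb$ is uncountable.
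\end{proof}

The following recursion is modelled on the one in \cite[Theorem 15]{Peng}. It does not involve a Suslin tree, and it produces ordinals rather than colors.

\begin{lem}\label{lem glue}
Suppose $\mcf$ is a thin Kurepa family. Then there are functions $h_\beta:\beta\ra\omega_1$, for $\beta<\omega_1$, with the following properties.
\begin{enumerate}[{\rm (H1)}]
\item $h_\beta(\alpha)\geq\alpha$ for all $\alpha<\beta$.
\item $h_\alpha=^*h_\beta\up\alpha$ for all $\alpha<\beta$.
\item For each $\msa\in\mcf\up\beta$, $h_\beta$ is constant on all but finitely many $a\in\msa$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $h_0=\emptyset$ and $h_{\beta+1}=h_\beta\cup\{(\beta,\beta)\}$. The successor step preserves (H3), since each family in $\mcf$ has at most one member containing $\beta$.

Now let $\beta$ be a limit ordinal. Fix an increasing sequence $\langle\beta_n:n<\omega\rangle$ cofinal in $\beta$ with $\beta_0=0$, and write $\mcf\up\beta=\{\msa^i:i<\omega\}$. An \emph{$n$-component} is an $\{\msa^i:i<n\}$-component contained in $\beta$. The $n$-components partition $\beta$, and they are finite by (K3). Each $(n+1)$-component is a union of $n$-components.

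For $\gamma<\beta$, only finitely many $n$-components meet both $\gamma$ and $\beta\setminus\gamma$. Indeed, such a component contains some $a\in\bigcup_{i<n}\msa^i$ with $\min(a)<\gamma\leq\max(a)$, and each $\msa^i$ has at most one such member.

Let $D_0=\emptyset$, and let $D_{n+1}$ be the union of the $(n+1)$-components that meet $D_n\cup\beta_{n+1}$. By the previous paragraph and induction,
\[\beta_n\subseteq D_n\text{ and }D_n\setminus\beta_n\text{ is finite}.\]
The sets $E_n=D_{n+1}\setminus D_n$ partition $\beta$, and $E_n$ is a union of $n$-components.

Let $K\subseteq E_n$ be an $n$-component. If $K\subseteq\beta_{n+1}$ and $h_{\beta_{n+1}}$ is constant on $K$, let $h_\beta\up K=h_{\beta_{n+1}}\up K$. Otherwise call $K$ \emph{exceptional}, and let $h_\beta$ be constant on $K$ with value $\max(K)$. This defines $h_\beta$, and (H1) is clear.

To see (H2), consider an exceptional $K\subseteq E_n$. Either $K$ meets the finite set $D_{n+1}\setminus\beta_{n+1}$, or $K\subseteq\beta_{n+1}$ and $K$ contains a member of $\bigcup_{i<n}\msa^i$ on which $h_{\beta_{n+1}}$ is not constant. By (H3) at $\beta_{n+1}$, there are only finitely many such $K$. So at all but finitely many points of $E_n$, the function $h_{\beta_{n+1}}$ is defined and agrees with $h_\beta$. Since $\beta_{n+1}\subseteq\bigcup_{m\leq n}E_m$, the induction hypothesis (H2) gives $h_\beta\up\beta_{n+1}=^*h_{\beta_{n+1}}$ for each $n$. Then (H2) at $\beta$ follows.

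To see (H3), fix $i<\omega$. Each $a\in\msa^i$ lies in a single $n$-component for every $n>i$. So either $a\subseteq D_{i+1}$, or $a\subseteq E_n$ for some $n>i$. In the second case, $h_\beta$ is constant on $a$ by construction. The members of $\msa^i$ are pairwise disjoint, so all but finitely many $a$ in the first case satisfy $a\subseteq\beta_{i+1}$ and $h_\beta\up a=h_{\beta_{i+1}}\up a$. Now apply (H3) at $\beta_{i+1}$.
\end{proof}

Call a coloring $d$ of $[\omega_1]^2$ \emph{coherent} if $\{\xi<\alpha:d(\xi,\alpha)\neq d(\xi,\beta)\}$ is finite for all $\alpha<\beta$.

\begin{thm}\label{thm coherent}
Suppose there is a thin Kurepa family. Then every coherent Suslin tree forces that $\mathrm{Pr}_1(\omega_1,\omega,\omega)$ has a coherent witness.
\end{thm}
\begin{proof}
In $V$, fix a thin Kurepa family $\mcf$ and a sequence $\langle h_\beta:\beta<\omega_1\rangle$ as in Lemma \ref{lem glue}. Let $g$ be a generic branch of the tree, and work in $V[g]$. By Fact \ref{fact ccc}, $\mcf$ still satisfies (K2).

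For an uncountable pairwise disjoint $\msa\subseteq[\omega_1]^{<\omega}$, let $H(\msa)$ be the set of all $\xi$ for which there are $a<b$ in $\msa$ with
\[h_\beta(\alpha)=\xi\text{ for all }\alpha\in a\text{ and }\beta\in b.\]
The collection $\mc{V}$ of all sets $H(\msa)$ is definable from $\langle h_\beta:\beta<\omega_1\rangle\in V$. We check that it is uniformly centered.

Fix such families $\msa_0,\dots,\msa_{k-1}$ and $\zeta<\omega_1$. Choose an uncountable non-overlapping family $\msa$ whose members lie above $\zeta$ and have the form $a_0\cup\dots\cup a_{k-1}$ with $a_l\in\msa_l$. By (K2), we may assume that $\msa$ is contained in a member of $\mcf$. Choose $\delta<\omega_1$ such that $\msa\cap[\delta]^{<\omega}$ is infinite, and then $b\in\msa$ with $\min(b)>\delta$.

By (H2) and (H3), there is $a\in\msa\cap[\delta]^{<\omega}$ such that $h_\delta$ is constant on $a$ and $h_\beta\up a=h_\delta\up a$ for all $\beta\in b$. The constant value belongs to $\bigcap_{l<k}H(\msa_l)$, and it is at least $\zeta$ by (H1). So $\mc{V}$ is uniformly centered.

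For $\alpha<\beta$, let
\[d(\alpha,\beta)=f_g(h_\beta(\alpha)).\]
This coloring is coherent by (H2). By Lemma \ref{lem definable}, $f_g[H(\msa)]=\omega$ for every uncountable pairwise disjoint $\msa$. So $d$ witnesses $\mathrm{Pr}_1(\omega_1,\omega,\omega)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm pr0}]
By Theorem \ref{thm diamond}, Fact \ref{fact ccc} and Theorem \ref{thm coherent}, the final extension has a witness $d$ for $\mathrm{Pr}_1(\omega_1,\omega,\omega)$. It remains to apply the standard lifting argument (see \cite[Section 5]{PW24}), which we recall.

Fix distinct $x_\alpha\in2^\omega$ for $\alpha<\omega_1$. Let $\langle G_m:m<\omega\rangle$ list all functions from $2^k\times2^k$ to $\omega$, for all $k<\omega$, and let $2^{k_m}\times2^{k_m}$ be the domain of $G_m$. For $\alpha<\beta$ with $d(\alpha,\beta)=m$, let
\[c(\alpha,\beta)=e_\beta^{-1}\big(G_m(x_\alpha\up k_m,x_\beta\up k_m)\big)\]
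if this is defined, and let $c(\alpha,\beta)=0$ otherwise.

Fix an uncountable pairwise disjoint $\msa\subseteq[\omega_1]^n$ and $\pi:n\times n\ra\omega_1$. By shrinking $\msa$, we may assume that its members lie above the range of $\pi$. We may also assume that there are $k<\omega$, distinct $\tau_0,\dots,\tau_{n-1}\in2^k$ and numbers $N_{ij}$ such that
\[x_{a(i)}\up k=\tau_i\text{ and }e_{a(j)}(\pi(i,j))=N_{ij}\text{ for all }a\in\msa\text{ and }i,j<n.\]
Choose $m$ with $k_m=k$ and $G_m(\tau_i,\tau_j)=N_{ij}$ for all $i,j<n$. Then choose $a<b$ in $\msa$ such that $d$ is constantly $m$ on $a\times b$. We get $c(a(i),b(j))=\pi(i,j)$ for all $i,j<n$.
\end{proof}

Unlike Theorem \ref{thm main}, Theorem \ref{thm coherent} does need a hypothesis on the ground model. To see this, recall that an ideal of countable subsets of $\omega_1$ containing the finite sets is a \emph{P-ideal} if any countably many of its members are contained, modulo finite sets, in a single member. The P-ideal dichotomy PID implies that for every such ideal there is an uncountable $X\subseteq\omega_1$ of one of two kinds: either all countable subsets of $X$ are in the ideal, or no infinite subset of $X$ is. Todorcevic \cite{PFAS} proved that PFA$(S)[S]$ implies PID. The following is a routine application.

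\begin{prop}\label{prop pid}
Assume {\rm PID}. Let $c:[\omega_1]^2\ra2$ and $U_\beta=\{\alpha<\beta:c(\alpha,\beta)=0\}$. Suppose $\{U_\beta\cap\delta:\beta<\omega_1\}$ is countable for each $\delta<\omega_1$, as is the case if $c$ is coherent. Then $c$ does not witness $\mathrm{Pr}_1(\omega_1,2,\omega)$.
\end{prop}
\begin{proof}
Let $\mc{I}$ consist of the countable sets that have finite intersection with every $U_\beta$. Suppose $Y_n\in\mc{I}$ for $n<\omega$. Choose $\delta$ containing all $Y_n$, and list the sets $U_\beta\cap\delta$ as $W_i$, $i<\omega$. Then $\bigcup_n(Y_n\setminus\bigcup_{i\leq n}W_i)$ is in $\mc{I}$ and almost contains each $Y_n$. So $\mc{I}$ is a P-ideal. Let $X$ be given by PID.

If all countable subsets of $X$ are in $\mc{I}$, then each $U_\beta\cap X$ is finite. The free set lemma gives an uncountable $1$-homogeneous subset of $X$, so $c$ is not a witness.

Suppose instead that no infinite subset of $X$ is in $\mc{I}$, and let $\delta$ be a limit ordinal. There are only countably many sets $U_\beta\cap\delta$, so finitely many of them cover all but finitely many points of $X\cap\delta$. Those with $\beta<\delta$ are bounded in $\delta$. So there are $\zeta_\delta<\delta$ and a finite $b_\delta\subseteq\omega_1\setminus\delta$ with
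\[X\cap[\zeta_\delta,\delta)\subseteq\bigcup_{\beta\in b_\delta}U_\beta.\]
By enlarging $b_\delta$, we may assume that it meets $X$. Find an uncountable $\Gamma$ on which $\zeta_\delta$ and $|b_\delta|$ are constant and such that $\max(b_\delta)<\delta'$ for $\delta<\delta'$ in $\Gamma$. For such $\delta<\delta'$, each element of $b_\delta\cap X$ lies in $U_\beta$ for some $\beta\in b_{\delta'}$. So $c$ is never constantly $1$ on $b_\delta\times b_{\delta'}$, and again $c$ is not a witness.
\end{proof}

The witness for $\mathrm{Pr}_1(\omega_1,2,\omega)$ in \cite{Peng} is coherent, as is the one obtained from Theorem \ref{thm coherent}. Proposition \ref{prop pid} says nothing about colorings with uncountably many sets $U_\beta\cap\delta$ for some $\delta$. So the following part of \cite[Question 1]{Peng} is left open.

\begin{question}
Is $\mathrm{Pr}_1(\omega_1,2,\omega)$ false under $\mathrm{PFA}(S)[S]$?
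\end{question}

The proof of Theorem \ref{thm main} depends on the symmetry of $S$. The cardinal $\mathfrak{t}$ alone does not prevent $\mc{U}(T)$ from being an ultrafilter, since Krueger and Martinez Mendoza \cite{KM} showed that it can be one under CH. So rigid trees might still be useful for the program of Larson and Todorcevic.

\begin{question}
Does every Suslin tree force the failure of $\ms{K}_2$?
\end{question}

\begin{thebibliography}{99}

\bibitem{BMS} T. Benhamou, J. T. Moore and L. Serafin, \emph{Ultrafilters over successor cardinals and the Tukey order}, arXiv:2507.22307.

\bibitem{Feferman} S. Feferman, \emph{Some applications of the notions of forcing and generic sets}, Fund. Math. 56 (1965), 325--345.

\bibitem{Galvin} F. Galvin, \emph{Chain conditions and products}, Fund. Math. 108 (1980), 33--48.

\bibitem{KM} J. Krueger and E. Martinez Mendoza, \emph{Countryman lines and the continuum hypothesis}, arXiv:2607.23757.

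\bibitem{Kunen} K. Kunen, \emph{Set Theory: An Introduction to Independence Proofs}, North-Holland, 1980.

\bibitem{LT01} P. Larson and S. Todorcevic, \emph{Chain conditions in maximal models}, Fund. Math. 168 (2001), 77--104.

\bibitem{LT02} P. Larson and S. Todorcevic, \emph{Kat\v{e}tov's problem}, Trans. Amer. Math. Soc. 354 (2002), 1783--1791.

\bibitem{MT} J. T. Moore and S. Todorcevic, \emph{Forcing axioms and the structure theory of Aronszajn trees}, arXiv:2610.05574.

\bibitem{Peng3} Y. Peng, \emph{Fragments of Martin's axiom}, arXiv:2510.21496.

\bibitem{Peng} Y. Peng, \emph{A ccc indestructible construction with CH}, arXiv:2512.24821.

\bibitem{PW18} Y. Peng and L. Wu, \emph{A Lindel\"of group with non-Lindel\"of square}, Adv. Math. 325 (2018), 215--242.

\bibitem{PW24} Y. Peng and L. Wu, \emph{$\mathrm{MA}_{\omega_1}(S)[S]$ does not imply $\mathcal{K}_2$}, arXiv:2208.14896.

\bibitem{Todorcevic89} S. Todorcevic, \emph{Partition Problems in Topology}, Contemp. Math. 84, Amer. Math. Soc., 1989.

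\bibitem{Lipschitz} S. Todorcevic, \emph{Lipschitz maps on trees}, J. Inst. Math. Jussieu 6 (2007), 527--556.

\bibitem{Walks} S. Todorcevic, \emph{Walks on Ordinals and Their Characteristics}, Progr. Math. 263, Birkh\"auser, 2007.

\bibitem{PFAS} S. Todorcevic, \emph{Forcing with a coherent Souslin tree}, preprint.

\bibitem{TV} S. Todorcevic and B. Velickovic, \emph{Martin's axiom and partitions}, Compositio Math. 63 (1987), 391--408.

\end{thebibliography}

\end{document}
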